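\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\e}{\vec{e}}
\newcommand{\ep}{\vec{e}\,'}
\newcommand{\Sigmabar}{\overline{\Sigma}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Fl}{Fl}
\numberwithin{equation}{section}

\title[Splitting degeneracy classes from the Euler sequence]{Splitting degeneracy classes on $\pp^1$ bundles from the Euler sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

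\begin{document}

\begin{abstract}
H. Larson proved that the splitting loci of a vector bundle on a $\pp^1$ bundle, when they have the expected codimension, have classes given by universal and computable polynomials in Chern classes. We give a short proof. The Euler sequence identifies a splitting locus with an open part of the zero scheme of a section of a vector bundle on a tower of Grassmann bundles. The classical Gysin formula then gives a recursion for its class. The argument works with integer coefficients and over any field.
\end{abstract}

\maketitle

\section{Introduction}

A vector bundle on a family of rational curves divides the base according to how it splits on the fibers. Loci of jumping lines are of this kind, and so are the strata used in the Brill--Noether theory of covers of $\pp^1$ \cite{L2}. A \textit{splitting type} is a list of integers $\e = (e_1 \leq \cdots \leq e_r)$, and $\O(\e)$ denotes the bundle $\bigoplus_i \O(e_i)$ on $\pp^1$.

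Let $B$ be a pure-dimensional Cohen--Macaulay scheme of finite type over an arbitrary field. The main case is that of smooth $B$, where classes lie in the Chow ring $A^*(B)$. In general, polynomials in Chern classes are understood to be capped with the fundamental class. Let $\pi : \pp W \to B$ be the bundle of lines in a rank $2$ vector bundle $W$, so that $\pi_*\O_{\pp W}(1) = W^\vee$. For a vector bundle $E$ on $\pp W$, write $E_b$ for its restriction to $\pi^{-1}(b)$, and put
\[\Sigma_{\e}(E) = \{b \in B : E_b \cong \O(\e)\}, \qquad \Sigmabar_{\e}(E) = \bigcup_{\ep \leq \e} \Sigma_{\ep}(E).\]
All splitting types are taken to have the rank and fiber degree of $E$, and $\ep \leq \e$ means that $e'_1 + \cdots + e'_k \leq e_1 + \cdots + e_k$ for every $k$. As in \cite{L}, the closed set $\Sigmabar_{\e}(E)$ carries a possibly non-reduced scheme structure given by Fitting ideals (see Section \ref{sch}). Its expected codimension is
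\[u(\e) = \sum_{i < k} \max\{0, e_k - e_i - 1\}.\]

The locus $\Sigmabar_{\e}(E)$ is defined by lower bounds on the numbers $h^0(E_b(j))$, and its class is hard to find because these conditions are not transverse. We impose them in order of decreasing $j$, each on the sections chosen at the previous step. This removes the excess.

\begin{Example} \label{first}
Let $\e = (-2,0,2)$, let $W$ be trivial, and suppose no $E_b$ has a summand of degree less than $-2$. The conditions are
\[h^0(E_b) \geq 4, \qquad h^0(E_b(-1)) \geq 2, \qquad h^0(E_b(-2)) \geq 1.\]
The first and last each have expected codimension $4$, yet $u(\e) = 5$. By the Euler sequence, $H^0(E_b(j))$ is the kernel of a map $H^0(E_b(j+1))^{\oplus 2} \to H^0(E_b(j+2))$. Start with $V_2 = H^0(E_b(2))$ and $V_1 = H^0(E_b(1))$, which have constant dimensions $9$ and $6$. Now ask successively for subspaces
\[V_0 \subset \ker(V_1^{\oplus 2} \to V_2), \quad V_{-1} \subset \ker(V_0^{\oplus 2} \to V_1), \quad V_{-2} \subset \ker(V_{-1}^{\oplus 2} \to V_0)\]
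of dimensions $4$, $2$ and $1$. These are three Porteous conditions, of expected codimensions $4$, $0$ and $1$, and the total is $u(\e)$.
\end{Example}

The same construction works for every splitting type and proves the main theorem of Larson's paper.

\begin{theorem}[Larson {\cite[Thm.~1.2]{L}}] \label{main}
For each splitting type $\e$ and each $m \geq -e_1$, there is a universal polynomial $P_{\e,m}$ with integer coefficients having the following property. Let $E$ be a vector bundle on $\pp W \to B$ such that $\Sigma_{\e}(E)$ is empty or has codimension $u(\e)$, and such that $\codim \Sigma_{\ep}(E) > u(\e)$ whenever $\ep < \e$. If $R^1\pi_*E(m-1) = 0$, as holds for all large $m$, then $[\Sigmabar_{\e}(E)]$ is the value of $P_{\e,m}$ on the Chern classes of $\pi_*\O_{\pp W}(1)$, $\pi_*E(m)$ and $\pi_*E(m-1)$. The recursion in Section \ref{alg} computes $P_{\e,m}$.
\end{theorem}

\begin{remark}
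Our recursion takes the place of the algorithm in \cite[\S 6]{L}. Two complements noted in \cite{L} hold here as well. First, with no hypothesis on codimensions, the value of $P_{\e,m}$ is represented by a cycle supported on $\Sigmabar_{\e}(E)$ (Lemma \ref{class}). Second, for smooth $B$ it is enough that the support of $R^1\pi_*E(m-1)$ have codimension greater than $u(\e)$, since deleting this support does not change $A^{u(\e)}(B)$. If derived pushforwards are used, a single $m$ depending only on $\e$ serves for all families (Corollary \ref{stable}).
\end{remark}

The proof in \cite{L} is an induction on the rank through relative Quot schemes. It requires relative versions of Str{\o}mme's resolution and of his embedding of the Quot scheme \cite{S}, a study of the tangent spaces to splitting loci, and an analysis of an intersection inside the Quot scheme. Larson later observed that the existence of a formula also follows from the Bolognesi--Vistoli presentation of the stack of globally generated bundles on $\pp^1$, while noting that this argument does not produce the formula \cite[remark after Lemma 3.2]{L3}. Lin \cite{Lin} has resolved the singularities of the universal splitting loci using flag Quot schemes. We need none of these results. Our inputs are cohomology and base change, the Euler sequence, and the basic properties of Chern classes. The computations become shorter too: the class for $\e = (-2,0,2)$, which took a week of computer time in \cite[Example 6.2]{L}, is found by hand in Example \ref{last}.

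Computing a degeneracy class by pushing forward a top Chern class is the classical method of Porteous and Kempf--Laksov \cite{KL}, and \cite{L} follows it as well. For Dynkin quivers it was carried out by Rim\'anyi \cite{Ri}, using resolutions due to Reineke. The map between pushforwards of adjacent twists, and the resulting relation in $K$-theory, appear in \cite{S} and \cite[\S 3]{L}. The kernels in Example \ref{first} are reflection functors \cite{BGP} for the Kronecker quiver, and our tower is similar in spirit to the desingularizations of orbit closures in \cite{CBS}.

Section \ref{sch} describes the scheme structure along the open stratum. Section \ref{tower} constructs the tower and expresses $[\Sigmabar_{\e}(E)]$ as the pushforward of a top Chern class. Section \ref{alg} evaluates this pushforward, which completes the proof.

\section{Splitting degeneracy schemes} \label{sch}

Fix $\e$ and $m \geq -e_1$, and drop $E$ from the notation for splitting loci. Set
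\[n_j = h^0(\O(\e)(j)) = \sum_i \max\{0, e_i + j + 1\}, \qquad h_j = h^1(\O(\e)(j)).\]
Then $n_j = 0$ for $j < -e_r$ and $h_j = 0$ for $j \geq m-1$. Taking second differences one summand at a time gives
\[\mu_j := n_j - 2n_{j+1} + n_{j+2} = \#\{i : e_i = -j-2\},\]
and therefore
\begin{equation} \label{count}
\sum_{j \leq m-2} n_j \mu_j = \sum_i n_{-e_i-2} = \sum_{i,k} \max\{0, e_k - e_i - 1\} = u(\e).
\end{equation}

We also have $h_j = \max_{0 \leq k \leq r} \{-(e_1 + \cdots + e_k) - k(j+1)\}$, and a given $k \geq 1$ attains the maximum when $j = -e_k - 1$. Applying this to $\e$ and $\ep$ shows that $\ep \leq \e$ if and only if $h^1(\O(\ep)(j)) \geq h_j$ for all $j$. By Riemann--Roch, it follows that
\begin{equation} \label{set}
\Sigmabar_{\e} = \{b \in B : h^0(E_b(j)) \geq n_j \text{ for all } j \leq m\}
\end{equation}
as a set. The scheme $\Sigmabar_{\e}$ is defined by the ideal $\sum_j \Fitt_{h_j - 1}(R^1\pi_*E(j))$, where $\Fitt_{-1} = 0$.

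For a $B$-scheme $T$, let $H_j(T)$ be the pushforward to $T$ of the pullback of $E(j)$ to $T \times_B \pp W$. For a point $t$ of $T$, regarded as the spectrum of its residue field, $H_j(t)$ is thus the space of sections of $E(j)$ on the fiber over $t$.

\begin{Lemma} \label{fit}
Let $T \to B$ be a morphism of finite type whose image lies in the set $\Sigma_{\e}$.
\begin{enumerate}
\item If $T \to B$ factors through the scheme $\Sigmabar_{\e}$, then each $H_j(T)$ is locally free of rank $n_j$ and its formation commutes with base change.
\item Suppose that for each $j \leq m$ we have a vector bundle $V_j$ of rank $n_j$ on $T$ and a map $\iota_j : V_j \to H_j(T)$, such that $V_j|_t \to H_j(t)$ is injective for all $t \in T$. Then $T \to B$ factors through the scheme $\Sigmabar_{\e}$, and each $\iota_j$ is an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $j$ and work near a point $t \in T$. Cohomology and base change \cite[\S 5]{Mu} provides a map $\phi : F^0 \to F^1$ of free modules of finite rank whose kernel and cokernel compute $\pi_*$ and $R^1\pi_*$ of $E(j)$ after any base change. After splitting off a maximal block that is invertible at $t$, we may assume $\phi(t) = 0$. Then $F^0$ and $F^1$ have ranks $n_j$ and $h_j$. Both $R^1\pi_*$ and Fitting ideals commute with base change, so $\Fitt_{h_j-1}(R^1\pi_*E(j))$ pulls back to the ideal generated by the entries of $\phi$.

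In case (1) we therefore have $\phi = 0$, and $H_j(T) = F^0$ compatibly with base change. In case (2), the composite $V_j \to \ker \phi \subset F^0$ is a map of bundles of equal rank that is injective at $t$, so it is an isomorphism near $t$. Hence $\phi = 0$ and $\iota_j$ is an isomorphism there. The Fitting ideals for $j > m$ are zero and impose no condition.
\end{proof}

\section{A tower of Grassmann bundles} \label{tower}

Given a map of sheaves $\alpha : M \to M' \otimes W$, let $\widehat{\alpha}$ denote the composite
\[M \otimes W \xrightarrow{\alpha \otimes 1} M' \otimes W \otimes W \xrightarrow{1 \otimes \wedge} M' \otimes \det W.\]
Here and below, pullbacks of vector bundles are left implicit. Let $\tau$ stand for the tautological inclusion $\O_{\pp W}(-1) \to W$ or any twist of it. Tensoring the Euler sequence with $E(j+1)$ gives
\begin{equation} \label{euler}
0 \to E(j) \xrightarrow{\tau} E(j+1) \otimes W \xrightarrow{\widehat{\tau}} E(j+2) \otimes \det W \to 0.
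\end{equation}
This is a sequence of vector bundles, so it stays exact after any base change $T \to B$. Pushing forward, we get an exact sequence
\begin{equation} \label{left}
0 \to H_j(T) \xrightarrow{\tau} H_{j+1}(T) \otimes W \xrightarrow{\widehat{\tau}} H_{j+2}(T) \otimes \det W.
\end{equation}

Assume now that $R^1\pi_*E(m-1) = 0$, that is, every summand of every $E_b$ has degree at least $-m$. Then $V_m := \pi_*E(m)$ and $V_{m-1} := \pi_*E(m-1)$ are vector bundles of ranks $n_m$ and $n_{m-1}$ whose formation commutes with base change. Put $X_{m-1} = B$ and $\alpha_{m-1} = \tau : V_{m-1} \to V_m \otimes W$. For $j = m-2, m-3, \ldots$, let
\[X_j = G(n_j, V_{j+1} \otimes W) \longrightarrow X_{j+1}\]
be the Grassmann bundle of $n_j$-planes, with tautological subbundle
\[\alpha_j : V_j \hookrightarrow V_{j+1} \otimes W.\]
Since $n_j = 0$ for $j < -e_r$, the tower stabilizes. Call the result $\rho : X \to B$. On $X$, the vector bundle
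\[N = \bigoplus_{j \leq m-2} N_j, \qquad N_j = V_j^\vee \otimes V_{j+2} \otimes \det W,\]
has a section $s$ with components $s_j = \widehat{\alpha}_{j+1} \circ \alpha_j$. Let $Z \subset X$ be the zero scheme of $s$. The map $\rho$ is smooth and proper, and \eqref{count} gives
\begin{equation} \label{dim}
\rank N - (\dim X - \dim B) = \sum_{j \leq m-2} \big(n_jn_{j+2} - n_j(2n_{j+1} - n_j)\big) = u(\e).
\end{equation}

Only finitely many splitting types occur, so $\Sigmabar_{\e} \smallsetminus \Sigma_{\e} = \bigcup_{\ep < \e} \Sigmabar_{\ep}$ is closed in $B$. Let $U$ be its complement, and give $\Sigma_{\e}$ the scheme structure of $\Sigmabar_{\e} \cap U$.

\begin{Lemma} \label{iso}
The set $\rho(Z)$ is contained in $\Sigmabar_{\e}$, and $\rho$ restricts to an isomorphism of schemes from $Z_U := Z \cap \rho^{-1}(U)$ to $\Sigma_{\e}$.
\end{Lemma}

\begin{proof}
Let $T$ be a scheme over $Z$. We claim that there are unique maps $\iota_j : V_j \to H_j(T)$ on $T$, for $j \leq m$, such that $\iota_m$ and $\iota_{m-1}$ are the base change isomorphisms and
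\begin{equation} \label{compat}
\tau \circ \iota_j = (\iota_{j+1} \otimes 1) \circ \alpha_j \qquad \text{for all } j \leq m-1.
\end{equation}
We also claim that these maps are injective. For $j = m-1$, equation \eqref{compat} is the definition of $\alpha_{m-1}$. If \eqref{compat} holds for $j+1$, then
\[\widehat{\tau} \circ (\iota_{j+1} \otimes 1) \circ \alpha_j = (\iota_{j+2} \otimes 1) \circ \widehat{\alpha}_{j+1} \circ \alpha_j = 0,\]
because $s_j$ vanishes on $T$. By \eqref{left}, there is a unique $\iota_j$ satisfying \eqref{compat}. It is injective because $\iota_{j+1}$ is injective and $\alpha_j$ is the inclusion of a subbundle. This proves both claims by descending induction.

By uniqueness, the $\iota_j$ are compatible with base change in $T$. Taking $T$ to be a point $z \in Z$, we see that $V_j|_z \to H_j(z)$ is injective. Hence $\rho(z) \in \Sigmabar_{\e}$ by \eqref{set}. Lemma \ref{fit}(2) now applies to $T = Z_U$. It shows that $\rho$ maps $Z_U$ into the scheme $\Sigma_{\e}$, and that the $\iota_j$ are isomorphisms on $Z_U$.

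Conversely, by Lemma \ref{fit}(1), the sheaves $H_j(\Sigma_{\e})$ are vector bundles of ranks $n_j$ that commute with base change. Applying \eqref{left} at each point shows that $\tau$ makes $H_j(\Sigma_{\e})$ a subbundle of $H_{j+1}(\Sigma_{\e}) \otimes W$. These subbundles define a $B$-morphism $g : \Sigma_{\e} \to X$, which factors through $Z_U$ because $\widehat{\tau} \circ \tau = 0$. By construction $\rho \circ g$ is the identity. The map $g \circ \rho$ on $Z_U$ classifies the subbundles $(H_j(Z_U), \tau)$, and the $\iota_j$ identify these with the tautological subbundles $(V_j, \alpha_j)$. So $g \circ \rho$ is the identity too.
\end{proof}

\begin{Lemma} \label{class}
The class $\rho_*\ctop(N)$ is represented by a cycle supported on $\Sigmabar_{\e}$. Under the codimension hypotheses of Theorem \ref{main},
\[[\Sigmabar_{\e}] = \rho_*\ctop(N) = \rho_* \prod_{j \leq m-2} \ctop(V_j^\vee \otimes V_{j+2} \otimes \det W).\]
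\end{Lemma}

\begin{proof}
By Lemma \ref{iso}, the section $s$ has no zeros over $B \smallsetminus \Sigmabar_{\e}$, so $\rho_*\ctop(N)$ restricts to zero there. The first statement follows by excision \cite[Prop.~1.8]{F}.

Under the codimension hypotheses, $Z_U \cong \Sigma_{\e}$ is empty or has dimension $\dim B - u(\e)$, which is $\dim X - \rank N$ by \eqref{dim}. On a Cohen--Macaulay scheme, a section of a vector bundle that vanishes in codimension equal to the rank is regular, and its zero scheme represents the top Chern class \cite[\S 14.1]{F}. Thus $\ctop(N) = [Z_U]$ on $\rho^{-1}(U)$, and Lemma \ref{iso} gives $\rho_*\ctop(N) = [\Sigma_{\e}]$ on $U$. The complement of $U$ has codimension greater than $u(\e)$, so excision gives the equality on $B$.
\end{proof}

\begin{remark}
Some hypothesis on $B$ is necessary in Theorem \ref{main}. Let $B \subset \pp^4$ be the union of two planes meeting at a point, and choose two linear forms whose only common zero on $B$ is that point. Since $h^1(\O_{\pp^1}(-3)) = 2$, they define an extension $0 \to \O_B(1) \to E \to \O_{\pp^1}(3) \to 0$ on $B \times \pp^1$, and $\Sigmabar_{(0,3)}$ is their zero scheme. It has length $3$, whereas a Chern class formula valid on each plane has degree $1 + 1$ on $B$.
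\end{remark}

\section{The recursive algorithm} \label{alg}

It remains to push forward along one Grassmann bundle at a time. For a formal difference $K$ of vector bundles and a partition $\lambda = (\lambda_1 \geq \cdots \geq \lambda_n \geq 0)$, write
\[\Delta_\lambda(K) = \det\big(c_{\lambda_i + k - i}(K)\big)_{1 \leq i,k \leq n}.\]
For an integer $\mu$, put $\lambda + \mu = (\lambda_1 + \mu, \ldots, \lambda_n + \mu)$. If $V$ has rank $n$, the $\Delta_\lambda(-V)$ are the Schur polynomials in the Chern roots of $V^\vee$. They form a $\zz$-basis for the polynomials in $c_1(V), \ldots, c_n(V)$ \cite[I.3]{Ma}. The next lemma is a form of the classical Gysin formula \cite{JLP}. We include the usual proof by projective bundles (compare \cite{DP}).

\begin{Lemma} \label{gysin}
Let $A$ and $C$ be vector bundles of ranks $a$ and $b$ on a scheme $Y$. Let $p : G(n, A) \to Y$ be the Grassmann bundle, with tautological subbundle $V$, and put $\mu = n - a + b$. For $\lambda = (\lambda_1, \ldots, \lambda_n)$, we have
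\[p_*\big(\ctop(V^\vee \otimes C) \, \Delta_\lambda(-V)\big) = \Delta_{\lambda + \mu}(C - A).\]
\end{Lemma}

\begin{proof}
Let $\Fl \to G(n,A)$ be the bundle of complete flags $0 = S_0 \subset \cdots \subset S_n = V$, and put $x_k = -c_1(S_k/S_{k-1})$. Over $Y$, it is the tower of projective bundles $\pp(A/S_{k-1})$, and the $k$th of these pushes $x_k^d$ forward to the Segre class $c_{d-a+k}(S_{k-1} - A)$. Since $c(S_{k-1}) = \prod_{i<k}(1 - x_i)$, this pushforward amounts to multiplying by $\prod_{i<k}(x_k - x_i)$ and then replacing each power $x_k^d$ by $c_{d-a+1}(-A)$. The product of these factors over all $k$ is $\det(x_i^{k-1})$. Pushforward from $\Fl$ to $Y$ is therefore given by
\begin{equation} \label{flag}
x_1^{d_1} \cdots x_n^{d_n} \longmapsto \det\big(c_{d_i + k - a}(-A)\big)_{1 \leq i,k \leq n}.
\end{equation}
The same formula with $V$ in place of $A$ shows that $\prod_i x_i^{\lambda_i + n - i}$ pushes forward to $\Delta_\lambda(-V)$ on $G(n,A)$. So the class we want is the pushforward to $Y$ of
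\[\prod_{i=1}^n \Big(\sum_{l=0}^b c_l(C) \, x_i^{\lambda_i + n - i + b - l}\Big).\]
By \eqref{flag} and linearity in each row, this is $\det\big(c_{\lambda_i + \mu + k - i}(C - A)\big)$.
\end{proof}

\subsection*{The recursion and the proof of Theorem \ref{main}}
We define integer polynomials $P_j$ in the Chern classes of $W$, $V_j$ and $V_{j+1}$, treating these as formal bundles of ranks $2$, $n_j$ and $n_{j+1}$. Put $P_j = 1$ for $j \leq -e_r$. Given $P_j$ with $j \geq -e_r$, expand it in the Schur basis as
\begin{equation} \label{expand}
P_j = \sum_{\lambda = (\lambda_1, \ldots, \lambda_{n_j})} q_\lambda \, \Delta_\lambda(-V_j),
\end{equation}
where the $q_\lambda$ involve only $W$ and $V_{j+1}$. Then set
\begin{equation} \label{step}
P_{j+1} = \sum_{\lambda = (\lambda_1, \ldots, \lambda_{n_j})} q_\lambda \, \Delta_{\lambda + \mu_j}(V_{j+2} \otimes \det W - V_{j+1} \otimes W).
\end{equation}
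By the splitting principle, this is an integer polynomial in the Chern classes of $W$, $V_{j+1}$ and $V_{j+2}$. The whole sequence $(P_j)$ depends only on $\e$.

We claim that for $j \leq m-1$ the pushforward of $\ctop(N)$ from $X$ to $X_j$ is
\[P_j \cdot \prod_{i=j}^{m-2} \ctop(N_i).\]
For $j \leq -e_r$ this holds because $X_j = X$ and $N_i = 0$ for $i < j$. To pass from $j$ to $j+1$, note that the classes $q_\lambda$ and the bundles $N_i$ with $i > j$ are pulled back from $X_{j+1}$. Apply the projection formula and Lemma \ref{gysin}, with $A = V_{j+1} \otimes W$ and $C = V_{j+2} \otimes \det W$. Here $\mu = \mu_j$, so $P_j \cdot \ctop(N_j)$ pushes forward to $P_{j+1}$. This proves the claim.

Taking $j = m-1$ and using Lemma \ref{class}, we obtain $[\Sigmabar_{\e}] = P_{m-1}$ on $B$. We have $V_{m-1} = \pi_*E(m-1)$, $V_m = \pi_*E(m)$ and $c_i(W) = (-1)^ic_i(\pi_*\O_{\pp W}(1))$. The theorem therefore holds with $P_{\e,m} = P_{m-1}$. \qed

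\medskip

The recursion also shows that $m$ can be chosen independently of the family.

\begin{Corollary} \label{stable}
Let $B$ be a smooth variety and let $E$ satisfy the codimension hypotheses of Theorem \ref{main}. Put $R_j = [\pi_*E(j)] - [R^1\pi_*E(j)] \in K(B)$. If $m \geq -e_1$ and $n_{m-1} \geq u(\e)$, then $[\Sigmabar_{\e}]$ is the value of $P_{\e,m}$ on the Chern classes of $W^\vee$, $R_m$ and $R_{m-1}$, whether or not $R^1\pi_*E(m-1)$ vanishes.
\end{Corollary}

\begin{proof}
Let $j \geq m-1$. Then $\mu_j = 0$, the class $R_j$ has rank $n_j$, and by \eqref{count} the polynomial $P_j$ is homogeneous of degree $u(\e) \leq n_j$. So \eqref{expand} and \eqref{step} make no use of the vanishing of the Chern classes of $V_j$, $V_{j+1}$, $V_{j+2}$ above their ranks, and they remain valid with $R_j$, $R_{j+1}$, $R_{j+2}$ in place of these bundles. Their right-hand sides then agree, because \eqref{euler} gives $R_{j+2} \otimes \det W - R_{j+1} \otimes W = -R_j$. The value of $P_j$ is thus the same for all $j \geq m-1$. For large $j$ it is $[\Sigmabar_{\e}]$ by Theorem \ref{main}.
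\end{proof}

\begin{Example}[Example \ref{first} continued] \label{last}
Let $\e = (-2,0,2)$ and $m = 2$, with $W$ now arbitrary. We have
\[(n_{-2}, n_{-1}, n_0, n_1, n_2) = (1,2,4,6,9), \qquad (\mu_{-2}, \mu_{-1}, \mu_0) = (1,0,1).\]
Write $w = c_1(W)$ and $v_j = c_1(V_j)$, so that $\Delta_{(1,0,\ldots,0)}(-V_j) = -v_j$. Put $K = V_2 \otimes \det W - V_1 \otimes W$. Starting from $P_{-2} = 1$, the recursion gives
\begin{align*}
P_{-1} &= v_0 + 2w - 2v_{-1}, \\
P_0 &= v_0 + 2w + 2(v_1 + 2w - 2v_0) = 2v_1 + 6w - 3v_0, \\
[\Sigmabar_{(-2,0,2)}] = P_1 &= (2v_1 + 6w)\,\Delta_{(1,1,1,1)}(K) + 3\,\Delta_{(2,1,1,1)}(K).
\end{align*}

To compare with \cite{L}, take $W$ trivial and put $f_i = c_i(V_2^\vee)$ and $g_i = c_i(V_1^\vee)$. Let $a_i$ be the degree $i$ part of $c(V_1^\vee)^2/c(V_2^\vee)$. The dual Jacobi--Trudi identity \cite[I.3]{Ma} gives $\Delta_{(1,1,1,1)}(K) = a_4$ and $\Delta_{(2,1,1,1)}(K) = a_1a_4 - a_5$. Since $v_1 = -g_1$ and $a_1 = 2g_1 - f_1$, we obtain
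\[[\Sigmabar_{(-2,0,2)}] = (4g_1 - 3f_1)\,a_4 - 3a_5.\]
Expanded in the $f_i$ and $g_i$, this is exactly the $28$-term polynomial of \cite[Example 6.2]{L}.
\end{Example}

\end{document}
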